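\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zero}{\overline{0}}

\title{Topolinear latin hypercubes from rooted forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A latin hypercube is isotopically transitive (topolinear) if some group of its
autotopisms is transitive (regular) on its cells. Krotov and Potapov proved that
the number of nonequivalent topolinear latin $n$-cubes of order $q$ is at least
exponential in $\sqrt n$ for even $q\ge4$, and in $n^2$ for $q$ divisible by a
square. We give a short elementary proof of this theorem, which also replaces
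$\sqrt n$ by $n$. Separately, we describe the isotopically transitive latin
hypercubes of every prime order and of order $4$; the latter description corrects
the earlier one.
\end{abstract}

This note is about latin hypercubes in which any cell can be carried to any other
by permuting the symbols and the values of each argument. The tables of iterated
group operations have this property, and one may ask how many other examples
there are. The same question can be put in terms of $n$-ary quasigroups or of MDS
codes with distance $2$. Let $T(n,q)$ be the number of equivalence classes of
topolinear latin $n$-cubes of order $q$. The main result of Krotov and Potapov
\cite[Corollaries~2 and~3]{KP} consists of two bounds, for fixed $q$ and
$n\to\infty$:
\begin{itemize}
\item[(A)] if $q\ge4$ is even, then
$T(n,q)\ge\frac{1}{4n\sqrt3}\,e^{\pi\sqrt{2n/3}}(1+o(1))$;
\item[(B)] if $d^2$ divides $q$ for a prime power $d$, then
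$T(n,q)\ge d^{\frac{n^2}{2}(1+o(1))}$.
\end{itemize}
For $q=4$, bound (A) goes back to \cite{Pot} (isotopical transitivity) and
\cite{BMRS} (topolinearity).

Most of the work in \cite{KP} on these bounds goes into (A). Autotopisms are
lifted through compositions of iterated groups, the hypothesis of the lifting
lemma is checked by a table, nonequivalence is deduced from Cheremushkin's
canonical decomposition theorem \cite{Cher}, and the Hardy--Ramanujan formula
gives the count. We need none of these steps. We write down one hypercube for
each labelled rooted forest, and a telescoping sum gives its autotopisms. We never
decide which of these hypercubes are equivalent: there are $(n+1)^{n-1}$ of them,
and transitivity itself allows at most $(n+1)!\,(q-1)!$ in one class. The only
facts quoted in the proof are the formulas of Cayley and Stirling.

Section~\ref{s:P} contains the definitions, a test for topolinearity, and the
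counting lemma. Section~\ref{s:F} treats forests (Theorem~\ref{th:forest},
Corollary~\ref{c:forest}). In Section~\ref{s:Q}, the same two lemmas are applied to
the quadratic construction of \cite{KP}, and the proof of (A) and (B) is complete
(Corollary~\ref{c:main}). The remaining sections are not needed for it. In
Section~\ref{s:p}, we classify the isotopically transitive hypercubes of prime
order, as conjectured in \cite{KP}. In Section~\ref{s:4}, we do the same for
order $4$ and show that the list in \cite[Theorem~5]{KP} is incomplete. Two
questions close the paper.

%=====================================================================
\section{Preliminaries}\label{s:P}
\subsection{Latin hypercubes and isotopisms}

Let $\Sigma$ be a set of $q$ elements, one of which is called $0$. A
\emph{latin $n$-cube} of order $q$ is a map $f:\Sigma^n\to\Sigma$ that is
bijective in each argument when the others are fixed. Its \emph{graph} is the set
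of \emph{words} $(f(z),z)\in\Sigma^{n+1}$, with coordinates numbered
$0,\ldots,n$. A subset of $\Sigma^{n+1}$ is such a graph exactly when any values
of any $n$ coordinates occur in one and only one of its words.

An \emph{isotopism} is a tuple $\tau=(\tau_0,\ldots,\tau_n)$ of permutations of
$\Sigma$, acting on $\Sigma^{n+1}$ coordinatewise. Two hypercubes are
\emph{isotopic} if an isotopism maps one graph onto the other, and
\emph{equivalent} if this holds after a permutation of the $n+1$ coordinates. The
isotopisms that preserve the graph of $f$ are the \emph{autotopisms} of $f$. We
say that $f$ is \emph{isotopically transitive} (\emph{topolinear}) if some group
of autotopisms is transitive (regular) on the graph. Both properties are
invariant under equivalence.

Write $te_i$ for the tuple with $t$ in position $i$ and $0$ elsewhere. We call
$f$ \emph{reduced} if $f(te_i)=t$ for all $t\in\Sigma$ and $i=1,\ldots,n$.

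\subsection{Two lemmas on reduced hypercubes}

The following observation is standard for loops; forms of it appear in the proofs
of \cite[Theorem~1 and Proposition~9]{KP}.

\begin{proposition}\label{p:rigid}
If an isotopism $\tau$ fixes $\zero=(0,\ldots,0)$ and maps the graph of $f$ onto
the graph of a reduced hypercube, then $\tau_it=\tau_0f(te_i)$ for all
$t\in\Sigma$ and $i=1,\ldots,n$.
\end{proposition}
\begin{proof}
The word $(f(te_i),te_i)$ goes to $(\tau_0f(te_i),(\tau_it)e_i)$, which lies in
the graph of a reduced hypercube.
\end{proof}

\begin{lemma}\label{l:reg}
Let $(\Sigma,+)$ be an abelian group with neutral element $0$, and let $f$ be a
reduced latin $n$-cube. Suppose that for every $c\in\Sigma^n$ there are
permutations $\tau_1,\ldots,\tau_n$ of $\Sigma$ such that $\tau_i0=c_i$ and
\begin{equation}\label{eq:shift}
f(\tau_1z_1,\ldots,\tau_nz_n)=f(z)+f(c)\qquad\text{for all }z\in\Sigma^n.
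\end{equation}
Then the group of autotopisms $\tau$ in which $\tau_0$ is a translation is
regular on the graph. In particular, $f$ is topolinear.
\end{lemma}
\begin{proof}
By (\ref{eq:shift}), this group takes $\zero$ to every word $(f(c),c)$. If one of
its elements fixes $\zero$, then the translation $\tau_0$ is the identity, and so
is every $\tau_i$ by Proposition~\ref{p:rigid}.
\end{proof}

\begin{lemma}\label{l:count}
A reduced isotopically transitive latin $n$-cube of order $q$ is equivalent to at
most $(n+1)!\,(q-1)!$ reduced latin $n$-cubes.
\end{lemma}
\begin{proof}
Let $M$ be its graph. The graph of an equivalent reduced hypercube is
$\tau M^\sigma$, where $\tau$ is an isotopism and $M^\sigma$ is obtained from $M$
by a coordinate permutation $\sigma$. The set $M^\sigma$ is the graph of an
isotopically transitive hypercube and contains both $\zero$ and
$\tau^{-1}\zero$. Composing $\tau$ with an autotopism of $M^\sigma$, we may
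therefore assume that $\tau\zero=\zero$. Now Proposition~\ref{p:rigid} shows that
$\sigma$ and $\tau_0$ determine $\tau$. There are $(n+1)!$ choices of $\sigma$
and $(q-1)!$ choices of $\tau_0$.
\end{proof}

%=====================================================================
\section{Topolinear latin hypercubes from rooted forests}\label{s:F}

Let $U\ne\{1\}$ be a multiplicative group of units of the ring $\Z_m$. For even
$q\ge6$, we take $m=q/2$ and $U=\{1,-1\}$. The alphabet is the abelian group
$\Sigma=U\times\Z_m$ with the operation $[x,y]+[x',y']=[xx',y+y']$; its neutral
element $[1,0]$ plays the role of $0$.

Consider a forest $F$ on the vertices $1,\ldots,n$ with a root chosen in each
component. Write $j\prec i$ if $j\ne i$ and $j$ lies on the path from $i$ to its
root. Define
\[
s_i(x)=\prod_{j\prec i}x_j,\qquad
f_F([x_1,y_1],\ldots,[x_n,y_n])
=\Bigl[\,\prod_{i=1}^n x_i,\ \sum_{i=1}^n s_i(x)\,y_i\Bigr].
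\]
When $U=\{1,-1\}$ and every component is a path rooted at an end, these are the
hypercubes of \cite[Theorem~3]{KP}.

\begin{theorem}\label{th:forest}
The function $f_F$ is a reduced topolinear latin $n$-cube, and different rooted
forests give different functions.
\end{theorem}
\begin{proof}
Given the value of $f_F$ and all arguments but the $k$th, we find $x_k$ from the
first component and then $y_k$ from the second, since $s_k(x)$ is a unit. So
$f_F$ is latin. It is reduced because $s_i(x)$ does not involve $x_i$.

Take $u\in U\setminus\{1\}$ and $i\ne j$. If the $j$th argument is $[u,0]$, the
$i$th is $[1,1]$, and the others are $[1,0]$, then $f_F$ equals $[u,u]$ when
$j\prec i$ and $[u,1]$ otherwise. Hence $f_F$ determines $\prec$, and so it
determines $F$.

It remains to verify (\ref{eq:shift}). The roots have $s_j(x)=1$, and
$s_k(x)=s_j(x)x_j$ for every child $k$ of $j$. Telescoping along the path from
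the root to $i$ gives
\begin{equation}\label{eq:tel}
s_i(x)+\sum_{j\prec i}s_j(x)(1-x_j)=1 .
\end{equation}
Given $c=([a_1,b_1],\ldots,[a_n,b_n])$, put $\beta_i=s_i(a)b_i$ and
\[
\tau_j[x_j,y_j]=\Bigl[a_jx_j,\ \
s_j(a)^{-1}\Bigl(y_j+\beta_j+(1-x_j)\sum_{i\succ j}\beta_i\Bigr)\Bigr].
\]
This is a permutation of $\Sigma$, and it takes $[1,0]$ to $[a_j,b_j]$. The first
component of $f_F(\tau_1z_1,\ldots,\tau_nz_n)$, where $z_j=[x_j,y_j]$, is
$\prod x_j\prod a_j$. Since $s_j(a_1x_1,\ldots,a_nx_n)=s_j(a)s_j(x)$, the second
component is
\[
\sum_j s_j(x)y_j+\sum_i\beta_i\Bigl(s_i(x)+\sum_{j\prec i}s_j(x)(1-x_j)\Bigr)
=\sum_j s_j(x)y_j+\sum_i s_i(a)b_i ,
\]
by (\ref{eq:tel}). Thus (\ref{eq:shift}) holds, and Lemma~\ref{l:reg} applies.
\end{proof}

\begin{corollary}\label{c:forest}
For $q=|U|\,m$, and in particular for every even $q\ge6$,
\[
T(n,q)\ \ge\ \frac{(n+1)^{n-1}}{(n+1)!\,(q-1)!}\ \ge\
\frac{e^{n}}{(n+1)^{5/2}\,(q-1)!}.
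\]
\end{corollary}
\begin{proof}
Joining the roots to a new vertex identifies the rooted forests with the trees on
$n+1$ labelled vertices, and there are $(n+1)^{n-1}$ such trees \cite{Cayley}.
Theorem~\ref{th:forest} and Lemma~\ref{l:count} give the first inequality. The
second follows from Stirling's bound $N!\le N^{N+1/2}e^{1-N}$ with $N=n+1$.
\end{proof}

%=====================================================================
\section{Quadratic functions and the main theorem}\label{s:Q}

The next construction is that of \cite[Theorem~4]{KP}, written over residue rings
so that no direct product of hypercubes is needed. Let $q=d^2s$ with $d\ge2$, and
let $\Sigma=\Z_d\times\Z_{ds}$. Multiplication by $s$ embeds the additive group
$\Z_d$ in $\Z_{ds}$. For $r(x)=\sum_{i<j}\alpha_{ij}x_ix_j$ with
$\alpha_{ij}\in\Z_d$, define
\[
f_r([x_1,y_1],\ldots,[x_n,y_n])
=\Bigl[\,\sum_{i=1}^n x_i,\ \sum_{i=1}^n y_i+s\,r(x)\Bigr].
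\]

\begin{theorem}\label{th:quad}
The function $f_r$ is a reduced topolinear latin $n$-cube, and different
coefficients $\alpha_{ij}$ give different functions.
\end{theorem}
\begin{proof}
As in Theorem~\ref{th:forest}, a missing argument is recovered one component at a
time, so $f_r$ is latin. It is reduced because $r(te_i)=0$, and
$r(e_i+e_j)=\alpha_{ij}$ can be read off from it. Given
$c=([a_1,b_1],\ldots,[a_n,b_n])$, expand
$r(x+a)=r(x)+r(a)+\sum_i\ell_ix_i$, where the $\ell_i\in\Z_d$ do not depend on
$x$. The permutations
\[
\tau_i[x_i,y_i]=[x_i+a_i,\ y_i+b_i-s\,\ell_ix_i]
\]
take $[0,0]$ to $[a_i,b_i]$ and satisfy (\ref{eq:shift}), since the terms
$s\,\ell_ix_i$ cancel. Lemma~\ref{l:reg} applies.
\end{proof}

Together with Lemma~\ref{l:count}, this gives the second estimate.

\begin{corollary}\label{c:quad}
If $d\ge2$ and $d^2$ divides $q$, then
$\displaystyle T(n,q)\ge\frac{d^{\,n(n-1)/2}}{(n+1)!\,(q-1)!}$.
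\end{corollary}

\begin{corollary}[the main theorem]\label{c:main}
Bounds {\rm(A)} and {\rm(B)} hold. Moreover, $T(n,q)\ge e^{n(1+o(1))}$ for every
even $q\ge4$.
\end{corollary}
\begin{proof}
Since $\ln(n+1)!=o(n^2)$, Corollary~\ref{c:quad} gives (B). The last claim is
Corollary~\ref{c:forest} for $q\ge6$ and follows from (B) for $q=4$. It implies
(A).
\end{proof}

\begin{remark}
The bound $e^{n(1+o(1))}$ holds whenever $\gcd(q,\varphi(q))>1$, where $\varphi$
is Euler's function; for example, it holds for $q=21$. Indeed, by (B) we may
assume that $q$ is squarefree. A prime $p$ dividing both $q$ and
$\varphi(q)=(p-1)\varphi(q/p)$ then divides $\varphi(q/p)$, so $\Z_{q/p}$ has a
group $U$ of $p$ units.
\end{remark}

%=====================================================================
\section{An isotopically transitive latin $n$-cube of prime order is unique}
\label{s:p}

For $n=2$, the theorem of this section amounts to Wilson's theorem on G-loops
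\cite{Wilson} (see \cite[Theorem~1]{KP}); permutation groups were applied to
G-loops by Kunen \cite{Kunen}. For order $5$ and all $n$, it was derived in
\cite[Theorem~6]{KP} from a computer census.

\begin{proposition}\label{p:sylow}
Let $q$ be a power of a prime $p$, and let $S$ be a transitive Sylow $p$-subgroup
of the symmetric group on $\Sigma$. The graph $M$ of an isotopically transitive
latin $n$-cube is isotopic to the orbit of $\zero$ under a subgroup of $S^{n+1}$.
\end{proposition}
\begin{proof}
Let $G$ be the autotopism group, $P$ a Sylow $p$-subgroup of $G$, and $w\in M$.
Write $k_p$ for the $p$-part of an integer $k$. The $P$-orbit of $w$ has size
$|P|/|P\cap G_w|\ge|G|_p/|G_w|_p=|M|_p=|M|$, so it is $M$. In each coordinate,
$P$ induces a $p$-group, which is conjugate to a subgroup of $S$. After an
isotopism, we thus have $P\le S^{n+1}$. A further isotopism from $S^{n+1}$ moves
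a word of $M$ to $\zero$.
\end{proof}

\begin{theorem}\label{th:prime}
Every isotopically transitive latin $n$-cube of prime order $p$ is isotopic to
$z_1+\dots+z_n$ over $\Z_p$.
\end{theorem}
\begin{proof}
Take for $S$ the translations of $\Z_p$. By Proposition~\ref{p:sylow}, we may
assume that the graph is a subgroup of $\Z_p^{n+1}$. Then
$f(z)=\sum\lambda_iz_i$ with all $\lambda_i\ne0$, and we rescale the arguments.
\end{proof}

%=====================================================================
\section{The isotopically transitive latin hypercubes of order $4$}\label{s:4}
\subsection{The characterization}

Let $\Sigma=\F_2^2$ and $\langle[x,y],[x',y']\rangle=xy'+x'y$. For $h\ne0$, we
have $\langle h,z\rangle=0$ exactly when $z\in\{0,h\}$. Choose nonzero
$h_0,\ldots,h_n\in\Sigma$ and a set $E$ of unordered pairs of distinct indices
such that $h_i=h_j$ for every $ij\in E$. Put
\begin{equation}\label{eq:Phi}
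\Phi(z_0,\ldots,z_n)=\sum_{i=0}^n z_i+
\sum_{ij\in E}\langle h_i,z_i\rangle\langle h_j,z_j\rangle\,h_i .
\end{equation}

\begin{theorem}\label{th:4}
The zero set of every function (\ref{eq:Phi}) is the graph of a topolinear latin
$n$-cube. Conversely, the graph of every isotopically transitive latin $n$-cube
of order $4$ is isotopic to such a zero set.
\end{theorem}
\begin{proof}
1) As a function of $z_i$, the map $\Phi$ is a constant plus
$z_i+\varepsilon\langle h_i,z_i\rangle h_i$, $\varepsilon\in\F_2$, and the latter
map is its own inverse. So $\Phi$ is a reduced latin $(n+1)$-cube, and its zero
set is the graph of a latin $n$-cube. For $c\in\Sigma^{n+1}$, let
\[
\tau_iz_i=z_i+c_i+\langle h_i,z_i\rangle\sum_{j:\,ij\in E}\langle h_j,c_j\rangle\,h_i .
\]
Then $\langle h_i,\tau_iz_i\rangle=\langle h_i,z_i\rangle+\langle h_i,c_i\rangle$,
and substitution gives $\Phi(\tau z)=\Phi(z)+\Phi(c)$. In the regular group
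provided by Lemma~\ref{l:reg}, the elements with trivial translation act
regularly on the zero set.

2) Apply Proposition~\ref{p:sylow} to the group $S$ of the eight maps
$[x,y]\mapsto[x+a,\,y+bx+c]$. Write words as pairs $(x,y)$ with
$x,y\in\F_2^{n+1}$. We may assume that the graph $M$ is the orbit of $\zero$
under a group $P$ of maps
\[
g_{a,b,c}:(x,y)\mapsto(x+a,\ y+bx+c),\qquad a,b,c\in\F_2^{n+1},
\]
where $bx$ is the coordinatewise product. The sets $X=\{a: g_{a,b,c}\in P\}$ and
$Y=\{c: g_{0,b,c}\in P\}$ are subspaces, and $Y=\{y:(0,y)\in M\}$. Applying
$g_{a,b,c}\in P$, we see that $\{y:(a,y)\in M\}$ is the coset $Y+c$. Hence
$|X||Y|=4^n$ and
\[
M=\{(x,y): x\in X,\ \lambda(y)=R(x)\},
\]
where $\lambda$ is the quotient map modulo $Y$ and $R$ is a function on $X$ with
$R(0)=0$. The invariance of $M$ under $g_{a,b,c}\in P$ gives
\begin{equation}\label{eq:der}
R(x+a)+R(x)+R(a)=\sum_i b_ix_i\lambda(e_i),\qquad x\in X.
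\end{equation}
So all derivatives of $R$ are affine, and $R$ has degree at most $2$. No word of
$M$ differs from $\zero$ in exactly one coordinate, so $\lambda(e_i)\ne0$. As
$\dim X+\dim Y=2n$, the dimension of $Y$ is $n-1$ or $n$. We claim that in both
cases $M$ is defined by an equation
\begin{equation}\label{eq:normal}
\sum_i(x_ik_i+y_ih_i)+\sum_{ij\in E}x_ix_jh_i=0,
\end{equation}
with $k_i\in\Sigma$ and with $h_i$, $E$ as in (\ref{eq:Phi}).

If $\dim Y=n-1$, then $X=\F_2^{n+1}$. Identify the quotient with $\Sigma$, and
put $h_i=\lambda(e_i)$. By (\ref{eq:der}) with $x=e_i$ and $a=e_j$, the
coefficient of $x_ix_j$ in $R$ lies in $\{0,h_i\}$; by symmetry, it lies in
$\{0,h_j\}$. This gives (\ref{eq:normal}).

If $\dim Y=n$, then $\lambda(y)=\sum y_i\in\F_2$. The hyperplane $X$ projects
onto any $n$ coordinates, because $M$ does, so its equation is $\sum x_i=0$.
Extend $R$ to a polynomial of degree at most $2$ on $\F_2^{n+1}$. Then $M$ is
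defined by $[\sum x_i,\ \sum y_i+R(x)]=0$, which is (\ref{eq:normal}) with all
$h_i=[0,1]$.

Finally, $k_i\notin\{0,h_i\}$, since otherwise some word of $M$ would differ from
$\zero$ only in the $i$th coordinate. Therefore the substitutions
$z_i=x_ik_i+y_ih_i$ form an isotopism, $x_i=\langle h_i,z_i\rangle$, and
(\ref{eq:normal}) becomes $\Phi(z)=0$.
\end{proof}

In particular, isotopical transitivity and topolinearity coincide for order $4$,
as stated in \cite[Corollary~4]{KP}.

\subsection{A topolinear latin cube that is not semilinear}

A hypercube of order $4$ is \emph{semilinear} if it is isotopic to
$[\sum x_i,\ \sum y_i+r(x)]$ for some Boolean function $r$. Theorem~5 of
\cite{KP} asserts that the isotopically transitive hypercubes are exactly the
semilinear ones with $\deg r\le2$. These correspond to the case of
Theorem~\ref{th:4} in which all $h_i$ are equal, and they are not the only ones.

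\begin{proposition}\label{p:H}
Let $n=3$, $h_0=h_1=g$, $h_2=h_3=h\ne g$, and $E=\{01,23\}$. The zero set $H$ of
(\ref{eq:Phi}) is the graph of a topolinear latin cube that is not semilinear.
\end{proposition}
\begin{proof}
Topolinearity is part of Theorem~\ref{th:4}. If the cube were semilinear, there
would be maps $\chi_i:\Sigma\to\F_2$, each taking both values twice, with
$\sum\chi_i(z_i)=0$ on $H$. Since $\zero\in H$, we may assume $\chi_i(0)=0$. The
words $(z,0,z,0)$, $(0,z,z,0)$, $(z,0,0,z)$ of $H$ show that all $\chi_i$ equal
one map $\chi$. The words $(h,h,g,0)$ and $(h,0,g,g)$ of $H$ then give
$\chi(g)=\chi(h)=0$. So $\chi$ has three zeros, a contradiction.
\end{proof}

The error in \cite{KP} is in Proposition~15, stated there without proof, according
to which the non-semilinear code of length $4$ is not isotopically transitive. It
does not affect (A) or (B).

%=====================================================================
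\section{Conclusion: open problems}

For $q=2p$ with $p$ an odd prime, Corollary~\ref{c:forest} gives
$\ln T(n,q)\ge n(1+o(1))$. Is $\ln T(n,q)=O(n)$ for these orders?

The number $T(n,q)$ equals $1$ for prime $q$, and it is at least exponential in
$n$ when $\gcd(q,\varphi(q))>1$. The orders $q>1$ not covered by these two
statements are the composite $q$ coprime to $\varphi(q)$, such as $15$, $33$, and
$35$. Is $T(n,q)=1$ for all of them?

\end{document}
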